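\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TC}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Sec}{Sec}

\begin{document}

\title[Smooth varieties with Laplace equations]{The Existence Problem for Smooth Varieties Satisfying Laplace Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many Laplace equations of a given order a smooth projective variety can satisfy. For $n,s\ge 2$ and $t<N$, a smooth nondegenerate $n$-fold in $\PP^N$ with general $s$-osculating space of dimension $t$ exists if and only if $2n+s-2\le t\le \binom{n+s}{s}-1$. It can always be chosen linearly normal and of general type. For $t\ge 2n+s$ it can instead be chosen isomorphic to any given smooth $n$-fold, while for $s\ge 3$ the smallest value of $t$ forces a fibration over a curve. We also determine the possible dimensions of all the osculating spaces at once, for smooth surfaces and for smooth varieties with no equation of order three.
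\end{abstract}

\thanks{{\it 2020 Mathematics Subject Classification.} 14N05, 53A20, 14M10, 13E10.}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the following question: for which integers $n,N,s,\delta$ is there a smooth $n$-dimensional variety $X\subset\PP^N$ satisfying exactly $\delta$ independent Laplace equations of order $s$? The condition means that the $s$-osculating space at a general point of $X$ has dimension
\[
t=\binom{n+s}{s}-1-\delta .
\]
When $t=N$ the equations only reflect the size of the ambient space, so we assume $t<N$.

The subject goes back to C. Segre \cite{S}, Terracini \cite{Te} and Togliatti \cite{To}. Mezzetti, Mir\'o-Roig and Ottaviani \cite{MMO} related it to artinian ideals failing the Weak Lefschetz Property, and they single out the existence of smooth varieties with Laplace equations as a longstanding problem. Singular examples are easy to write down with monomials, and a variety covered by lines always satisfies such equations. The difficulty is to find varieties which are smooth and not ruled. For surfaces and $s=2$, the examples recorded in \cite{MMO} are Togliatti's surface, the Kummer octic in $\PP^5$, and some toric surfaces of Perkinson \cite{P}.

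Several other families are known. Among them are special intersections of diagonal quadrics (Edge \cite{E}, Dye \cite{D}), Legendrian varieties (see \cite{L}, \cite{B}), the toric varieties of \cite{MMO}, and the rational surfaces of Vall\`es \cite{V}, recently studied in \cite{AM} and \cite{INT}. In the other direction, Ballico and Fontanari \cite{BF} and De Poi, Di Gennaro and Ilardi \cite{DDI} obtain structure theorems for varieties with very many equations. As far as we know, the set of values of $(n,N,s,\delta)$ which occur had not been determined.

Our main result, Theorem \ref{main}, determines it. The answer is
\[
2n+s-2\le t\le \binom{n+s}{s}-1,
\]
with no condition on $N>t$. Moreover each value is attained by a linearly normal variety with ample canonical bundle. So Laplace equations, even in the largest possible number, need not come from a ruling or from a special projection. The lower bound follows from known results on secant varieties. Our contribution is the construction showing that there is no other obstruction.

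We then ask for more in three ways. We prescribe the abstract variety $X$ (Theorems \ref{anyX} and \ref{fibration}). We prescribe the numbers of equations of all orders simultaneously (Theorems \ref{macaulay} and \ref{surfaces}). Finally, we require $X$ to be a complete intersection (Theorem \ref{fermat}). These results concern existence. We do not obtain a classification of the varieties with Laplace equations, and we do not settle the question, also recalled in \cite{MMO}, whether all artinian complete intersections have the Weak Lefschetz Property.

\vskip 2mm
{\bf Notation.} We work over $\CC$. Varieties are irreducible and projective, of dimension $n\ge 2$ unless they are called curves. $H_Z$ denotes the Hilbert function of a finite set $Z\subset\PP^n$, and $\langle\ \rangle$ denotes linear span.

\vskip 2mm
The paper is organized as follows. Section \ref{prelim} contains the known material, including the lower bound. Section \ref{mainsec} proves the main theorem. Sections \ref{given}, \ref{allorders} and \ref{ci} treat the three refinements in the order above, and Section \ref{final} lists what remains open.

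\section{Definitions and preliminary results}\label{prelim}

\noindent{\bf A. Laplace equations}

\vskip 2mm
Let $X\subset\PP^N$ be smooth and nondegenerate, and let $V\subset H^0(\cO_X(1))$ be the space of linear forms. For $p\in X$ let $V_p^i\subset V$ consist of the sections vanishing to order at least $i$ at $p$. The {\em $s$-osculating space} $\TC_p^{(s)}X\subset\PP^N$ is the zero locus of $V_p^{s+1}$. Thus $1+\dim\TC_p^{(s)}X$ is the rank of the jet map $V\to\cO_{X,p}/\fm_p^{s+1}$. This rank is lower semicontinuous in $p$, and also in smooth families.

Let $U\subset X$ be the dense open set where all these ranks are maximal. The spaces $V^i_p$ form subbundles $V^i$ of $V\otimes\cO_U$. For $p\in U$, taking the term of degree $i$ in the Taylor expansion identifies $V^i_p/V^{i+1}_p$ with a space $I_i$ of forms of degree $i$ in $n$ variables, the {\em $i$-th fundamental form}. We set $h_i=\dim I_i$ and call
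\[
h(X)=(1,n,h_2,\dots,h_k),\qquad h_k\ne 0,
\]
the {\em osculating vector} of $X$. Then $N=h_1+\dots+h_k$, and the general $s$-osculating space has dimension
\[
t_s(X)=h_1+\dots+h_s .
\]
The number of independent Laplace equations of order $s$ is $\binom{n+s}{s}-1-t_s(X)$.

An {\em order ideal} is a finite subset of $\NN^n$ which contains, with each $\alpha$, all $\beta\le\alpha$ (componentwise). An {\em O-sequence} is a sequence counting the elements of each degree in an order ideal. By Macaulay's theorem \cite{M}, these are exactly the Hilbert functions of standard graded artinian algebras. In an O-sequence, $h_i=0$ implies $h_{i+1}=0$, and for $i\ge 1$ the equality $h_i=1$ implies $h_{i+1}\le 1$.

The next lemma is Cartan's prolongation property (see \cite{GH}).

\begin{lem}\label{cartan}
Let $q\mapsto\sigma(q)$ be a local section of $V^i$, with $i\ge 1$, and fix local coordinates on $U$. Then $\partial\sigma/\partial q_j$ is a section of $V^{i-1}$. Its class in $I_{i-1}$ is minus the $j$-th partial derivative of the class of $\sigma$ in $I_i$. In particular $h(X)$ is an O-sequence.
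\end{lem}

\begin{proof}
Differentiate $\sigma(q)(x)=\sum_{|\alpha|\ge i}c_\alpha(q)(x-q)^\alpha$ with respect to $q_j$. It follows that $\bigoplus I_i$ is closed under derivatives. So it is the inverse system of an artinian algebra with Hilbert function $h(X)$.
\end{proof}

Smoothness enters through two global theorems.
\begin{itemize}
\item (Fulton--Hansen \cite{FH}) Either the tangent variety $\Tan X$ has dimension $2n$, or it coincides with the secant variety $\Sec X$.
\item (Zak's theorem on tangencies \cite{Z}) For a proper linear subspace $\Lambda\subset\PP^N$, the set of points $p\in X$ with $\TC^{(1)}_pX\subset\Lambda$ is empty or has dimension at most $\dim\Lambda-n$.
\end{itemize}
The following consequence of the first one is known (see \cite{R}). We recall the argument.

\begin{prop}\label{lower}
If $h_3>0$, then $h_2\ge n$. Consequently, if $s\ge 2$ and $t_s(X)<N$, then $t_s(X)\ge 2n+s-2$.
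\end{prop}

\begin{proof}
Let $p$ be general and let $W\subset\PP^{N-n-1}$ be the closure of the image of $X$ under the projection from $\TC_p^{(1)}X$. It is irreducible and nondegenerate. It contains the closure $W'$ of the image of the rational map on $\PP^{n-1}$ given by the quadratic terms of the elements of $V_p^2$, and $W'$ spans a $\PP^{h_2-1}$. By Terracini's lemma and its analogue for tangent varieties \cite{GH},
\[
\dim\Sec X=n+1+\dim W,\qquad \dim\Tan X=n+1+\dim W'.
\]
If $\Tan X=\Sec X$, then $W'=W$, so $h_2=N-n$ and $h_3=0$. Otherwise $\dim W'=n-1$, so $h_2\ge n$.

If $t_s(X)<N$, then $h_{s+1}>0$. Hence $h_2\ge n$ and $h_i\ge 1$ for $3\le i\le s$.
\end{proof}

\vskip 2mm
\noindent{\bf B. Powers of linear forms}

\vskip 2mm
For positive integer exponents the next lemma is a form of classical apolarity; compare \cite{EI} and \cite{DIV}. We will also use it with fractional exponents.

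\begin{lem}\label{powers}
Let $\ell_0,\dots,\ell_N$ be pairwise non-proportional linear forms on $\CC^{n+1}$, and let $Z$ be the corresponding set of points in the dual $\PP^n$. Let $\lambda\in\CC\setminus\{0,1,\dots,s-1\}$. Near a point $y$ where no $\ell_i$ vanishes, choose a branch of
\[
\varphi=(\ell_0^\lambda,\dots,\ell_N^\lambda).
\]
Then the partial derivatives of $\varphi$ of orders $0,\dots,s$ at $y$ span a vector space of dimension $H_Z(s)$.
\end{lem}

\begin{proof}
A derivative of order $j<s$ is homogeneous of degree $\lambda-j\ne0$. By Euler's formula it is a combination of derivatives of order $j+1$, so those of order $s$ suffice. For a form $q$ of degree $s$,
\[
q(\partial)\varphi(y)=\lambda(\lambda-1)\cdots(\lambda-s+1)\,\big(q(\ell_i)\,\ell_i(y)^{\lambda-s}\big)_{0\le i\le N}.
\]
Up to nonzero factors in each coordinate, this is the evaluation of $q$ on $Z$.
\end{proof}

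In particular, if $\varphi$ is a local parametrization of the affine cone over $X$, then $t_s(X)=H_Z(s)-1$.

\section{The Main Theorem}\label{mainsec}

The source of our Laplace equations is simple. If $u$ is a rational function, the $s$-jets of $1,u,\dots,u^e$ span at most $s+1$ dimensions, however large $e$ is. We therefore look for $X$ inside a cone over a rational normal curve. The smaller the vertex, the more equations we get. But $X$ has to meet the vertex, and we must keep it smooth there. We achieve this with equations which are linear along the contracted lines of the resolution of the cone. The idea comes from the Roth varieties of Ilic \cite{I}, which are divisors with this property. We use complete intersections of arbitrary codimension.

\begin{thm}\label{main}
Let $n\ge 2$, $s\ge 2$ and $t<N$ be integers. The following conditions are equivalent:
\begin{itemize}
\item[(1)] there is a smooth nondegenerate $n$-fold $X\subset\PP^N$ with $t_s(X)=t$;
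\item[(2)] there is such an $X$ which is linearly normal and has ample canonical bundle;
\item[(3)] $2n+s-2\le t\le\binom{n+s}{s}-1$.
\end{itemize}
\end{thm}

\begin{rem}\rm
Equivalently, the possible numbers of Laplace equations of order $s$ are the integers $\delta$ with
\[
0\le\delta\le\binom{n+s}{s}-2n-s+1 .
\]
Each occurs in every $\PP^N$ which is larger than the osculating space. For $s=2$ the upper bound is $n(n-1)/2$, the threshold studied by Terracini \cite{Te}.
\end{rem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{lower}. Assume (3) and set
\[
m=t-s,\qquad e=N-m,\qquad c=m+1-n .
\]
Then $e\ge s+1$ and $1\le c<m$. The two inequalities in (3) become
\begin{equation}\label{ineq}
2c\ge m,\qquad c\le\binom{n+s}{s}-s-n .
\end{equation}

{\em Step 1: the construction.} Let $Y=\PP(\cO^{m}\oplus\cO(e))\to\PP^1$, of dimension $m+1$, with tautological class $H$ and fibre class $F$. It has homogeneous coordinates $u_0,u_1$ of class $F$, coordinates $z_1,\dots,z_m$ of class $H$, and $w$ of class $H-eF$. The class $aH+bF$ is very ample for $a,b\ge1$, and
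\[
K_Y=-(m+1)H+(e-2)F,\qquad
H^0(Y,H)=\langle z_1,\dots,z_m\rangle\oplus w\cdot\CC[u_0,u_1]_e .
\]
The latter space has dimension $N+1$. The morphism $\phi:Y\to\PP^N$ which it defines is an embedding outside $E=\{w=0\}\cong\PP^1\times\PP^{m-1}$, and it projects $E$ onto the vertex $\PP^{m-1}$ of the cone $\phi(Y)$. The scheme-theoretic fibre over a point $z$ of the vertex is the reduced line $\PP^1\times\{z\}$, because $wu_0^e$ and $wu_1^e$ cut out $E$.

Fix an integer $a\ge s$ with $ca>m+1$. Let $X\subset Y$ be the zero locus of general sections $G_1,\dots,G_c$ of $aH+F$. By Bertini's theorem $X$ is smooth and irreducible of dimension $n$. Its canonical class is the restriction of
\[
(ca-m-1)H+(c+e-2)F,
\]
so it is ample.

{\em Step 2: $\phi$ embeds $X$.} We have
\[
G_i|_E=u_0f_i(z)+u_1g_i(z),
\]
where the $f_i,g_i$ are $2c$ general forms of degree $a$ in $m$ variables. Since $2c\ge m$, they have no common zero in $\PP^{m-1}$. So on each line $\PP^1\times\{z\}$ some $G_i$ restricts to a nonzero linear form. Hence every nonempty scheme-theoretic fibre of $\phi|_X$ is a single reduced point. A proper morphism with this property is a closed embedding.

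{\em Step 3: linear normality.} The $j$-th term of the Koszul resolution of $\cO_X(H)$, for $1\le j\le c$, is a sum of copies of the inverse of the ample bundle $(ja-1)H+jF$. By Kodaira vanishing it has no cohomology in degrees $\le m$. As $c<m$, restriction gives an isomorphism $H^0(Y,H)\cong H^0(X,H)$. So $X\subset\PP^N$ is nondegenerate and linearly normal.

{\em Step 4: the osculating spaces.} In the chart $u_0=w=1$, with coordinates $u=u_1,z_1,\dots,z_m$, we have
\[
V=\langle 1,u,\dots,u^e,z_1,\dots,z_m\rangle .
\]
At a point $p$ of this chart the functions $(u-u(p))^j$ with $j>s$ have zero $s$-jet. Therefore the $s$-jets of $V$ have rank at most $m+s+1$, and $t_s(X)\le t$.

For the opposite inequality we specialize the equations. Consider the monomials in $u,z_1,\dots,z_{n-1}$ which have degree between $2$ and $s$ and are not powers of $u$. There are $\binom{n+s}{s}-s-n$ of them. By \eqref{ineq} we can choose $c$ distinct ones $\mu_n,\dots,\mu_m$. In our chart the sections of $aH+F$ are spanned by the monomials $u^jz^\alpha$ with $|\alpha|\le a$ and $j\le e(a-|\alpha|)+1$. Since $a\ge s$, these include all monomials of degree at most $s$. So the $c$ polynomials
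\[
z_i-\mu_i,\qquad n\le i\le m,
\]
are sections of $aH+F$. Their zero locus is smooth of dimension $n$ at the origin, with local coordinates $u,z_1,\dots,z_{n-1}$. There the $s$-jets of $V$ include the $m+s+1$ distinct monomials
\[
1,u,\dots,u^s,\ z_1,\dots,z_{n-1},\ \mu_n,\dots,\mu_m .
\]

The universal zero locus over the space of all tuples $(G_1,\dots,G_c)$ is smooth over that space at the point just constructed. By semicontinuity the rank is $m+s+1$ on a neighbourhood of this point. Smooth morphisms are open, so the neighbourhood meets the general fibre. Hence the general $X$ has $t_s(X)=m+s=t$.
\end{proof}

\begin{ex}\rm
Take $m=2n-2$ and $e\ge 3$. Then $t_2(X)=2n$, and the upper bound in Step 4, which holds for every order, gives
\[
h(X)=(1,n,n,1,\dots,1).
\]
So the same variety has the largest possible number of equations in every order. For $n=2$ it is a Roth surface in the cone with vertex a line. In particular every $\PP^N$ with $N\ge5$ contains smooth linearly normal surfaces of general type satisfying a Laplace equation of order two.
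\end{ex}

\section{The case of a given variety}\label{given}

If we give up linear normality and the two smallest values of $t$, the equations put no restriction on the abstract variety.

\begin{thm}\label{anyX}
Let $X$ be any smooth $n$-fold. Let $s\ge2$, $2n+s\le t\le\binom{n+s}{s}-1$ and $N>t$. Then $X$ has a nondegenerate embedding in $\PP^N$ with $t_s(X)=t$.
\end{thm}

\begin{proof}
Set $m=t-s\ge 2n$ and $e=N-m>s$. Let $A$ be very ample and let $u_0,u_1$ be general sections of $A$. Their common zero locus $B$ has dimension $n-2$. Put $L=A^{e}$ and
\[
S=\langle u_0^e,u_0^{e-1}u_1,\dots,u_1^e\rangle,\qquad V=S+\langle z_1,\dots,z_m\rangle,
\]
where the $z_i$ are general sections of $L$.

To see that $V$ embeds $X$, we show that it surjects onto $H^0(L|_\zeta)$ for every subscheme $\zeta$ of length two. These subschemes form an irreducible family of dimension $2n$. Let $\rho(\zeta)$ be the rank of $S\to H^0(L|_\zeta)$. For general $\zeta$ it is $2$, and then there is nothing to prove.
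\begin{itemize}
\item The $\zeta$ with $\rho=1$ form a family of dimension at most $2n-1$. For each of them, surjectivity fails for tuples $(z_i)$ in codimension $m>2n-1$.
\item The $\zeta$ with $\rho=0$ are supported on $B$, so they form a family of dimension at most $2n-3$. For each of them, surjectivity fails in codimension $m-1>2n-3$.
\end{itemize}
So a general tuple works for all $\zeta$.

At a general point the $s$-jets of $S$ have rank $s+1$. Since $e\ge s$, the sections of $L$ generate all $s$-jets. As $m+s+1\le\binom{n+s}{s}$, the jets of the $z_i$ are independent modulo those of $S$. Thus $\dim V=N+1$ and $t_s(X)=m+s$.
\end{proof}

\begin{cor}
Every smooth variety of dimension $n\ge3$ has, for each $N\ge2n+3$, a nondegenerate embedding in $\PP^N$ with $t_2=2n+2$, and hence with a Laplace equation of order two. Every smooth surface has, for each $N\ge 8$, a nondegenerate embedding in $\PP^N$ with exactly two Laplace equations of order three.
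\end{cor}

For $s\ge3$ the lower bound in Theorem \ref{anyX} can be improved by at most one, as the next result shows.

\begin{thm}\label{fibration}
Let $X\subset\PP^N$ be a smooth nondegenerate $n$-fold with $t_s(X)=2n+s-2<N$ for some $s\ge 3$. Then $X$ has a surjective morphism onto a curve. In particular its Picard number is at least two.
\end{thm}

\begin{proof}
By Proposition \ref{lower} we have $h_2=n$ and $h_3=1$. So $h(X)=(1,n,n,1,\dots,1)$, with last index $k\ge s+1\ge 4$, and $N=2n+k-2$. For $p\in U$ the space $V_p^k$ is a line. This defines a morphism $\gamma$ from $U$ to the projective space of lines in $V$. Let $\sigma$ be a local generator of $V^k$. By Lemma \ref{cartan} the partial derivatives of its initial form lie in $I_{k-1}$, which has dimension one. Hence the initial form is $v^k$ for a linear form $v$.

By the same lemma, $d\gamma(\xi)=0$ if and only if $v(\xi)=0$. So the closure of $\gamma(U)$ is a curve $\Gamma$. Choose a coordinate direction $\xi$ with $v(\xi)\ne0$. For $j\le k$ the section $\partial_\xi^j\sigma$ vanishes at $p$ to order exactly $k-j$. At a general point $\tau=\gamma(p)$, the vectors $\sigma,\partial_\xi\sigma,\dots,\partial_\xi^j\sigma$ span the $j$-th osculating vector space $W_\tau^j\subset V$ of $\Gamma$. It follows that
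\[
\dim W^k_\tau=k+1,\qquad W_\tau^{k-2}\subset V_p^2\quad\text{for all }p\in\gamma^{-1}(\tau).
\]
Let $F_\tau$ be the closure in $X$ of $\gamma^{-1}(\tau)$. It is a divisor, and every hyperplane in $W_\tau^{k-2}$ is tangent to $X$ along all of it.

Let $\tau,\tau'$ be general. The space $W=W_\tau^{k-2}+W_{\tau'}^{k-2}$ is the span of the divisor $(k-1)\tau+(k-1)\tau'$ on $\Gamma$. This divisor specializes to $(2k-2)\tau$, so by semicontinuity
\[
\dim W\ge\dim W_\tau^{2k-3}\ge \dim W_\tau^k=k+1 .
\]
The zero locus $\Lambda$ of $W$ therefore has dimension at most $N-k-1=2n-3$. It contains the tangent space at every point of $F_\tau\cap F_{\tau'}$. By Zak's theorem this intersection is empty or has dimension at most $n-3$. Two divisors on a smooth variety cannot meet in codimension three or more, so it is empty.

If $\gamma$ did not extend to a point $x\in X$, then by Zariski's main theorem the closure of its graph would contain $\{x\}\times\Gamma$. Then $x$ would lie on $F_\tau$ for general $\tau$, which we have just excluded. So $\gamma$ extends to a morphism $X\to\Gamma$.
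\end{proof}

\section{Equations of all orders}\label{allorders}

We now ask which O-sequences are osculating vectors of smooth varieties. Proposition \ref{lower} excludes some of them. The next theorem shows that every obstruction requires an equation of order at most three. It uses the point sets introduced by Hartshorne \cite{H} to lift monomial ideals.

\begin{thm}\label{macaulay}
Let $h=(1,n,h_2,\dots,h_k)$ be a sequence of positive integers with $h_3=\binom{n+2}{3}$. Then $h$ is the osculating vector of a smooth $n$-fold if and only if it is an O-sequence. In that case, for every prime $d\ge k$, it is the osculating vector of an isomorphic projection of the $d$-th Veronese embedding of $\PP^n$.
\end{thm}

\begin{proof}
Necessity is Lemma \ref{cartan}. Conversely, let $Z\subset\NN^n\subset\CC^n$ be an order ideal with $h_i$ elements of degree $i$. It contains every $\alpha$ with $|\alpha|\le3$. The polynomials $b_\beta(\alpha)=\prod_i\binom{\alpha_i}{\beta_i}$ with $|\beta|\le s$ are a basis of the polynomials of degree at most $s$. On $\NN^n$ we have $b_\beta(\alpha)\ne0$ exactly when $\beta\le\alpha$. So those with $\beta\notin Z$ vanish on $Z$, and the others are independent on $Z$. This gives
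\begin{equation}\label{HZ}
H_Z(s)=1+h_1+\dots+h_s .
\end{equation}

Set $\ell_\alpha(y)=y_0+\sum_i\alpha_iy_i$ and $\varphi=(\ell_\alpha^d)_{\alpha\in Z}$. We claim that $\varphi$ defines an embedding of $\PP^n$. Granting this, Lemma \ref{powers} and \eqref{HZ} for $s\le k$ show that the image is nondegenerate and has osculating vector $h$.

Suppose $y\ne0$ and $d\varphi_y(v)=0$. Then the polynomial $\alpha\mapsto\ell_\alpha(y)\ell_\alpha(v)$, of degree at most two, vanishes on $Z$. By \eqref{HZ} it is zero, so $v=0$. Taking $v=y$ shows also that $\varphi(y)\ne 0$. Thus $\varphi$ defines an immersion of $\PP^n$.

For injectivity, suppose $\varphi(y)=\varphi(y')$ with $y,y'\neq 0$. The affine functions $f(\alpha)=\ell_\alpha(y)$ and $g(\alpha)=\ell_\alpha(y')$ satisfy $f^d=g^d$ on $Z$. We first show that $f$ and $g$ are linearly dependent on any line containing four equally spaced points of $Z$. Otherwise $f/g$ is a M\"obius transformation of the line. It sends the four points to distinct $d$-th roots of unity $\zeta_0,\dots,\zeta_3$ and preserves their cross-ratio:
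\[
\frac{\zeta_0-\zeta_2}{\zeta_0-\zeta_3}\cdot\frac{\zeta_1-\zeta_3}{\zeta_1-\zeta_2}=\frac43 .
\]
Since $d$ is prime, each factor on the left has the form $(1-\zeta^j)/(1-\zeta)$ and is an algebraic integer. But $4/3$ is not, a contradiction.

If $f(0)\ne0$, apply this to the coordinate axes. On each axis we get $g=(g(0)/f(0))f$, so $y$ and $y'$ are proportional. If $f(0)=0$, then $y_0=y_0'=0$. Applying it to the line through $3e_i$ and $3e_j$, where the $e_i$ are the unit vectors, gives $y_iy'_j=y_jy'_i$ for all $i\ne j$. So again $y$ and $y'$ are proportional.
\end{proof}

For surfaces the answer is complete.

\begin{thm}\label{surfaces}
A sequence $h=(1,2,h_2,\dots,h_k)$ of positive integers, with $k\ge 2$, is the osculating vector of a smooth surface if and only if it is an O-sequence and either $h_2\ge2$ or $k=2$.
\end{thm}

\begin{proof}
Necessity follows from Lemma \ref{cartan} and Proposition \ref{lower}. A smooth quadric gives $(1,2,1)$, so assume that $h$ is an O-sequence with $h_2\ge2$. Let $m+1$ be its maximum. Then $h_j=j+1$ for $j\le m$, and $h$ is non-increasing afterwards. So for $0\le i\le m$ the set $\{j:h_j>i\}$ is an interval $[i,b_i]$, and $b_0\ge\dots\ge b_m\ge m$. The integers $a_i=b_i-i$ satisfy $a_0>\dots>a_m\ge0$, and
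\begin{equation}\label{count}
1+h_1+\dots+h_s=\#\{(i,j): 0\le i\le m,\ 0\le j\le a_i,\ i+j\le s\}.
\end{equation}

Consider the rational normal scroll $S=S(a_0,\dots,a_m)$. It has dimension $m+1$ and at most one singular point. If $m=1$, then $a_1\ge1$ because $h_2=2$, so $S$ is smooth and we take $X=S$. If $m\ge2$, let $X$ be the intersection of $S$ with $m-1$ general hypersurfaces of degree at least two. In both cases $X$ is a smooth surface, and it meets the general ruling $\PP^m$ in an irreducible nondegenerate curve.

In affine coordinates $u,y_1,\dots,y_m$ on $S$, with $y_0=1$, the linear forms are spanned by the $y_iu^j$ with $j\le a_i$. Let $p\in X$ be general. We may assume $u(p)=0$ and complete $u$ to local coordinates $u,v$. The functions $y_0,\dots,y_m$ are linearly independent on the fibre through $p$. So for each $i$ the Wronskian of $y_0,\dots,y_i$ with respect to $v$ is nonzero at $p$. In other words,
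\begin{equation}\label{wr}
y_0,\dots,y_i\ \text{ is a basis of }\ \cO_{X,p}/(u,v^{i+1})\qquad(0\le i\le m).
\end{equation}

Filter $\cO_{X,p}/\fm_p^{s+1}$ by the powers of $u$. The $j$-th graded piece is $\cO_{X,p}/(u,v^{s+1-j})$. By \eqref{wr}, the $y_iu^j$ counted in \eqref{count} have independent $s$-jets.

It remains to see that the other sections add nothing. Let $j\le a_i$ and $i+j>s$, so that $b_i>s$ and $s-j<i\le m$. By \eqref{wr}, the $s$-jet of any multiple of $u^j$ is a combination of the jets of the $y_{i'}u^{j'}$ with $j'\ge j$ and $i'+j'\le s$. For these we have $i'<i$, hence $b_{i'}\ge b_i>s$, hence $j'\le a_{i'}$. So they are all counted in \eqref{count}. The rank of the $s$-jets is therefore given by \eqref{count} for every $s$. Thus $X$ is nondegenerate and $h(X)=h$.
\end{proof}

\section{Complete intersections}\label{ci}

Edge \cite{E} and Dye \cite{D} computed the osculating spaces of the intersections of diagonal quadrics whose coefficients form a Vandermonde matrix. Lemma \ref{powers} gives the dimensions for any degree and any coefficients in linearly general position.

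\begin{thm}\label{fermat}
Let $N>n$, and let $Z=\{\ell_0,\dots,\ell_N\}\subset\PP^n$ be a set of points of which any $n+1$ are independent. Let $\sum_jb_{ij}\ell_j=0$, for $1\le i\le N-n$, be a basis of their linear relations. For every $d\ge2$ the equations
\[
\sum_{j=0}^Nb_{ij}x_j^d=0,\qquad 1\le i\le N-n,
\]
define a smooth $n$-dimensional complete intersection $X\subset\PP^N$ with $t_s(X)=H_Z(s)-1$ for all $s$.
\end{thm}

\begin{proof}
The kernel of the matrix $(b_{ij})$ consists of the vectors $(\ell_0(y),\dots,\ell_N(y))$, and a nonzero such vector has at most $n$ zero entries. So any $N-n$ columns of $(b_{ij})$ are independent, and each point of $X$ has more than $N-n$ nonzero coordinates. Hence the Jacobian matrix $(d\,b_{ij}x_j^{d-1})$ has rank $N-n$ everywhere on $X$. Off the coordinate hyperplanes, the cone over $X$ is locally parametrized by $x_j=\ell_j(y)^{1/d}$. Now apply Lemma \ref{powers} with $\lambda=1/d$.
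\end{proof}

\begin{cor}\label{cicor}
If $s\ge 2$, $ns\le t\le\binom{n+s}{s}-1$ and $N>t$, there is a smooth nondegenerate $n$-dimensional complete intersection $X\subset\PP^N$ with $t_s(X)=t$. For $s=2$ this covers all the cases of Theorem \ref{main}.
\end{cor}

\begin{proof}
Take $N+1-(t-ns)\ge ns+2$ points on a rational normal curve. They impose $ns+1$ conditions on forms of degree $s$. Add $t-ns$ general points, each of which imposes one more condition.
\end{proof}

A smooth complete intersection of dimension at least three has Picard number one. So Theorem \ref{fibration} does not extend to $s=2$.

\section{Final Comments}\label{final}

Three numerical questions remain open.
\begin{itemize}
\item[(a)] Which smooth $n$-folds have an embedding with $t_s=2n+s-1<N$? For $s\ge3$ this is the only value between Theorems \ref{anyX} and \ref{fibration}. For $n=s=2$, we also do not know whether every smooth surface has an embedding with $t_2=4<N$.
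\item[(b)] For $n\ge3$, which O-sequences with $h_3<\binom{n+2}{3}$ are osculating vectors of smooth varieties? A small case that we cannot decide is $(1,3,4,5)$.
\item[(c)] Does every smooth nondegenerate complete intersection satisfy $t_s\ge\min(N,ns)$? If so, Corollary \ref{cicor} is optimal for all $s$.
\end{itemize}
On the algebraic side of \cite{MMO}, our constructions give no information on the Weak Lefschetz Property for artinian complete intersections; see \cite{BMMN} for recent work on that problem.

\end{document}
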